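\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\def\Pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\e{\varepsilon}
\DeclareMathOperator{\per}{per}
\newcommand{\Dc}{D_{n,m}^{(\delta\geq1)}}
\newcommand{\brac}[1]{\left(#1\right)}

\title{Hamilton cycles in random digraphs with minimum degree at least one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Dc$ be a uniformly random digraph with $n$ vertices, $m$ edges and no vertex of in- or out-degree zero. We give a short proof of the theorem of Cooper and Frieze that, for $m=\frac n2(\log n+2\log\log n+c_n)$, the probability that $\Dc$ is Hamiltonian tends to $0$, $e^{-e^{-c}/4}$ or $1$ according as $c_n$ tends to $-\infty$, $c$ or $\infty$. The proof uses no rotations and no patching. An induction turns one cycle cover into very many, and a second moment calculation over a single random permutation shows that one of them is a Hamilton cycle.
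\end{abstract}

\section{Introduction}
Write $D_{n,m}$ for a digraph chosen uniformly from those with vertex set $[n]$ and $m$ edges. Loops and repeated edges are excluded, but opposite edges are allowed. A coupling argument of McDiarmid \cite{McD} shows that $n(\log n+\log\log n+\omega)$ edges, with $\omega\to\infty$, make $D_{n,m}$ Hamiltonian with high probability (w.h.p.). Frieze \cite{F1} found the exact threshold: at $m=n(\log n+c)$ the probability of a Hamilton cycle tends to $e^{-2e^{-c}}$, and the obstruction is a vertex of in- or out-degree zero.

Let $\Dc$ be $D_{n,m}$ conditioned on having no such vertex. Cooper and Frieze \cite{CF} showed that in this model about half as many edges suffice. Our purpose is to give a short proof of their theorem.

\begin{theorem}\label{th1}
Suppose that $n\le m\le n(n-1)$ and write $m=\frac n2(\log n+2\log\log n+c_n)$. Then
\[
\lim_{n\to\infty}\Pr(\Dc\text{ is Hamiltonian})=
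\begin{cases}0&c_n\to-\infty,\\ e^{-e^{-c}/4}&c_n\to c,\\ 1&c_n\to\infty.\end{cases}
\]
\end{theorem}

The middle value needs a comment. The abstract of \cite{CF} gives $e^{-e^{-c}/4}$, while Theorem~1 of that paper, and its restatement in \cite{CF26}, give $e^{-e^{-c}/8}$. The abstract is correct. There are two obstructions: two vertices of in-degree one with the same in-neighbour, and two vertices of out-degree one with the same out-neighbour. Each occurs $e^{-c}/8$ times on average, and both must be counted.

\subsection{Previous work}
For undirected graphs, conditioning on the minimum degree was studied by Bollob\'as and Frieze \cite{BF} for perfect matchings and by Bollob\'as, Fenner and Frieze \cite{BFF} for Hamilton cycles. Frieze \cite{F2} studied perfect matchings in conditioned bipartite graphs.

The proof of Theorem \ref{th1} in \cite{CF} works with truncated Poisson degrees and removes loops and repeated edges by switchings. It splits the edges into three sets, finds a cycle cover in the first, eliminates short cycles by growing trees of paths in the second, and patches the long cycles with the third. For larger $m$ it appeals to \cite{F1}. The same scheme is used in \cite{CF26} for digraphs with linearly many edges. From \cite{CF} we keep the bipartite viewpoint, the obstruction, and the use of a minimal violation of Hall's condition. No result of \cite{CF} or \cite{F1} is used.

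The closest argument to ours is that of Ferber, Kwan and Sudakov \cite{FKS}, who count Hamilton cycles in the random digraph process. They too pass from one perfect matching to many and then randomly permute one side of the bipartite graph. In their proof this yields cycle covers with $O(\log n)$ cycles, which the machinery of \cite{F1} converts to Hamilton cycles. The point here, which to our knowledge is new, is that the random permutation already yields a Hamilton cycle (Lemma \ref{second}).

Several ingredients are borrowed. A second moment calculation over cyclic permutations was used to rejoin path segments in \cite{CF94}. Lemma \ref{boccara} is a formula of Boccara \cite{Boc}, and the character method by which we prove it goes back to Stanley \cite{St}. The induction in Lemma \ref{many} adapts one of M.~Hall \cite{Hall}. Comparing a permanent with Hadamard's bound on the determinant, to obtain matchings of both signs, is an idea of Friedland \cite{Fr}.

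\section{Proof of Theorem \ref{th1}}
Phase 0 settles the case $c_n\to-\infty$ by double counting. The other cases are proved in a binomial model. Phase 1 finds the probability that there is a cycle cover, Phase 2 shows that one cover forces very many, and Phase 3 shows that one of these is a Hamilton cycle.

We view a set $H\subseteq[n]^2$ in three ways: as a digraph with loops allowed, as a $0$--$1$ matrix, and as a bipartite graph joining $n$ rows to $n$ columns. Rows and columns are both called \emph{nodes}. A perfect matching of $H$ is a permutation $\sigma$ with $(i,\sigma(i))\in H$ for all $i$, that is, a cycle cover. It is a Hamilton cycle exactly when $\sigma$ is an $n$-cycle. The number of perfect matchings is the permanent $\per H$. Let $\cA$ be the family of all $H$ with no isolated node, and let $\cH\subseteq\cA$ be the family of Hamiltonian $H$. Thus $\Dc$ is $D_{n,m}$ conditioned on $\cA$.

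Let $G=G_p$ contain each pair of $[n]^2$, loops included, independently with probability $p=1-q$. Write
\[
\Q(\,\cdot\,)=\Pr(\,\cdot\mid G\in\cA).
\]
This law is invariant under permutations of the columns. For $c\in(-\infty,\infty]$, call $p=p(n)$ \emph{$c$-admissible} if
\[
np\le3\log n\qquad\text{and}\qquad \gamma_n:=2np-\log n-2\log\log n\to c .
\]
Put $\lambda=e^{-c}/4$, so that $\lambda=0$ if $c=\infty$. For admissible $p$ and large $n$ we have $np\ge\frac12\log n$ and $q^n\sim e^{-np}$. Hence $\mu:=npq^n$ satisfies
\begin{equation}\label{mu}
n\mu^2\sim\brac{\frac{np}{\log n}}^2e^{-\gamma_n}\to\lambda,\qquad\text{and so}\qquad\mu=O(n^{-1/2}).
\end{equation}

\begin{proposition}\label{bin}
If $p$ is $c$-admissible then $\Q(G\in\cH)\to e^{-\lambda}$.
\end{proposition}

\begin{claim}\label{transfer}
Proposition \ref{bin} implies the cases $c_n\to c$ and $c_n\to\infty$ of Theorem \ref{th1}.
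\end{claim}

The proposition is proved in Phases 1--3, where $p$ is always $c$-admissible. The claim is proved in Appendix A.

The conditioning is handled by Harris's inequality \cite{Har}: in $G_p$, two increasing events are positively correlated, and an increasing and a decreasing event are negatively correlated. Put $\hat p=p(1-q^n)^{-2}$, so that $\hat p\sim p$ for admissible $p$.

\begin{lemma}\label{harris}
We have $\Pr(G\in\cA)\ge(1-q^n)^{2n}$. For disjoint $F,F'\subseteq[n]^2$,
\begin{equation}\label{key}
\Q(F\subseteq G,\ F'\cap G=\emptyset)\le\hat p^{|F|}q^{|F'|}.
\end{equation}
\end{lemma}
\begin{proof}
For a set $W$ of nodes, let $\cA_W$ be the increasing event that no node outside $W$ is isolated. Harris's inequality gives
\[
\Pr(G\in\cA)\ge(1-q^n)^{|W|}\,\Pr(\cA_W).
\]
Taking $W$ to contain every node gives the first assertion. Now let $W$ be the set of at most $2|F|$ nodes covered by $F$. Then $\cA_W$ does not depend on the pairs in $F$, so
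\[
\Pr(F\subseteq G,\ F'\cap G=\emptyset,\ G\in\cA)\le p^{|F|}\,\Pr(F'\cap G=\emptyset,\ \cA_W)\le p^{|F|}q^{|F'|}\,\Pr(\cA_W).
\]
Dividing the second display by the first gives \eqref{key}.
\end{proof}

\subsection{Phase 0. The case $c_n\to-\infty$}
Let $\cD$ be the set from which $\Dc$ is drawn, and put $z=m/n$, so that $1\le z\le\log n$. If $m=n$ then $\cD$ is the set of derangements, and the proportion of $n$-cycles is $O(1/n)$. So assume that $m>n$.

We first discard very large out-degrees. By monotonicity in $m$,
\[
\Pr(D_{n,m}\in\cA)\ge\Pr(D_{n,n}\in\cH)\ge\frac{(n-1)!\,n!}{n^{2n}}\ge\frac{e^{-2n}}n .
\]
Let $t=\lceil4n/\log n\rceil$. The probability that $D_{n,m}$ has an out-degree exceeding $t$ is at most $n(ez/t)^t\le e^{-(4-o(1))n}$. So w.h.p.\ all out-degrees of $\Dc$ are at most $t$.

Call two vertices of in-degree one a \emph{fork} if they have the same in-neighbour. A Hamiltonian digraph has no fork. It therefore suffices to show that $|\cD_0|=o(|\cD|)$, where $\cD_0$ consists of the members of $\cD$ with no fork and with all out-degrees at most $t$.

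Choose $D\in\cD_0$, a vertex $x$, and an ordered pair $u,v$ of distinct out-neighbours of $x$. By convexity there are at least $|\cD_0|\,nz(z-1)$ choices. Let $T_{ij}$ count those in which $u$ and $v$ have in-degrees $i+1$ and $j+1$. There are no forks, so $T_{00}=0$.

We now make $\{u,v\}$ a fork. Take in turn the $i+j$ edges that enter $u$ or $v$ from a vertex other than $x$. Give each a new head outside $\{u,v\}$, keeping its tail and creating no loop or repeated edge. There are at least $n'=n-t-3$ options at each step, and the result $D'$ lies in $\cD$. Let $R_u$ and $R_v$ be the sets of edges of $D'$ that were moved away from $u$ and from $v$. The record $(D',u,v,R_u,R_v)$ determines $D$, $x$ and all the options taken. With $m'=\min\{m,2(m-n)\}$, it follows that
\begin{equation}\label{switch}
T_{ij}\,(n')^{i+j}\le6|\cD|\binom{m'}i\binom{m'}j .
\end{equation}
{\bf Explanation:} a vertex other than $u,v$ with in-degree one in $D'$ has in-degree one in $D$, with the same in-neighbour. So every fork of $D'$ lies among $u$, $v$ and at most one further out-neighbour of $x$. Thus $D'$ has at most three forks, which leaves at most six possibilities for $(u,v)$. Every moved edge enters a vertex of in-degree at least two in $D'$, and at most $m'$ edges of $D'$ do so.

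Dividing \eqref{switch} by $(n')^{i+j}$ and summing over $(i,j)\ne(0,0)$, we get
\[
\frac{|\cD_0|}{|\cD|}\le\frac{6(e^{2m'/n'}-1)}{nz(z-1)} .
\]
If $z\le2$ then $2m'/n'\le5(z-1)$, and the bound is $O(1/n)$. If $z>2$ then $2m'/n'=2z+O(1)$, and the bound is $O(e^{2z}/(nz^2))$. This is $O(n^{-1/2})$ when $z\le\frac14\log n$. Otherwise it is $O(e^{c_n})$, because $e^{2z}=e^{c_n}n\log^2n$. In every case it tends to zero, as required.

\subsection{Phase 1. One perfect matching}
\begin{lemma}\label{pm}
$\Q(G\text{ has a perfect matching})\to e^{-\lambda}$.
\end{lemma}
\begin{proof}
A \emph{cherry} is a path with two edges in the bipartite graph $G$ whose end nodes have degree one. A cherry rules out a perfect matching. We show first that w.h.p.\ there is no other obstruction.

Suppose that $G\in\cA$ has no perfect matching, and write $\Gamma(S)$ for the neighbourhood of $S$. By Hall's theorem there is a set $S$ of nodes on one side with $|\Gamma(S)|<|S|$. Choose $S$, over both sides, with $k=|S|$ least. By minimality, $|\Gamma(S)|=k-1$ and every node of $\Gamma(S)$ has at least two neighbours in $S$. The $n-k+1$ nodes opposite $S$ and outside $\Gamma(S)$ have at most $n-k$ neighbours, so $k\le(n+1)/2$. Also $k\ne1$, and $k=2$ gives a cherry. By \eqref{key}, the $\Q$-probability that such a set of size $k\ge3$ exists is at most
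\[
2\binom nk\binom n{k-1}\binom k2^{k-1}\hat p^{\,2k-2}q^{k(n-k+1)}\le2n\brac{e^2(n\hat p)^2q^{n-k+1}}^k .
\]
{\bf Explanation:} we choose the side, $S$, $\Gamma(S)$, and two edges from each node of $\Gamma(S)$ to $S$. The $k(n-k+1)$ pairs from $S$ to the complement of $\Gamma(S)$ are absent. The inequality uses $k^k/k!\le e^k$.

The bracket is at most $n^{-1/2+o(1)}$ for $k=3,4$, and at most $n^{-1/4+o(1)}$ for all $k\le(n+1)/2$. So the sum over $k\ge3$ is $o(1)$.

Let $Z$ be the number of cherries. It remains to show that $\Q(Z=0)\to e^{-\lambda}$. By the method of moments \cite[Section 6.1]{JLR}, it suffices to show that for each fixed $k$ the expected number of ordered $k$-tuples of distinct cherries tends to $\lambda^k$.

The union $F$ of such a tuple consists of disjoint stars with $\ell_1,\ldots,\ell_r\ge2$ leaves, each leaf having degree one in $G$. Let $F'$ be the set of all other pairs at these leaves, so that $|F'|=n\sum_i\ell_i-O(1)$. By \eqref{key}, the tuples with given $\ell_1,\ldots,\ell_r$ contribute $O(\prod_in\mu^{\ell_i})$. By \eqref{mu}, this is $o(1)$ if some $\ell_i\ge3$.

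There remain the $(1+o(1))n^{3k}$ tuples of node-disjoint paths. Fix one, with its sets $F$ and $F'$. Let $\cA'$ be the event that every node not covered by $F$ has an edge outside $F'$. This event does not depend on the pairs in $F\cup F'$, and together with $F\subseteq G$ it implies $G\in\cA$. Hence
\[
\hat p^{\,2k}q^{|F'|}\ \ge\ \Q(F\subseteq G,\ F'\cap G=\emptyset)\ =\ p^{2k}q^{|F'|}\frac{\Pr(\cA')}{\Pr(G\in\cA)}\ \ge\ p^{2k}q^{|F'|}\,\Q(\cA').
\]
A node not covered by $F$ lies in at most $2k$ pairs of $F'$. If $G\in\cA$ and $\cA'$ fails at this node, then one of these pairs is present and all its pairs outside $F'$ are absent. So \eqref{key} gives $1-\Q(\cA')\le2n\cdot2k\hat pq^{n-2k}=O(\mu)=o(1)$. The disjoint tuples therefore contribute $(1+o(1))(n^3p^2q^{2n})^k=(1+o(1))(n\mu^2)^k\to\lambda^k$.
\end{proof}

\subsection{Phase 2. Many perfect matchings}
The next lemma is deterministic, and it assumes nothing about small sets or minimum degrees.

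\begin{lemma}\label{many}
Let $s\ge1$ be an integer and let $b\ge1$. Suppose that $H\subseteq[n]^2$ has a perfect matching, and that any $s$ rows and $s$ columns span at least $bs$ edges. Then $\per H\ge b^{\,n-2s}$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n\le2s$ being trivial. Let $n>2s$. Permute the columns so that the diagonal is a perfect matching, and view $H$ as a digraph. An edge inside a strong component lies on a directed cycle. Adding the loops at the remaining vertices shows that it lies in a perfect matching.

Order the vertices so that all edges between different strong components go forward. There are at least $bs$ edges from the last $s$ vertices to the first $s$, and each of them lies inside a strong component. So some row $i$ has at least $b$ edges $(i,j)$ that lie in perfect matchings. For each of these, deleting row $i$ and column $j$ leaves a graph satisfying the hypotheses. Hence $\per H\ge b\cdot b^{\,n-1-2s}$.
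\end{proof}

Fix $0<\e<1/2$, and put $d=2np$ and $s=\lceil\e n/3\rceil$. By the Chernoff bounds \cite[Theorem 2.1]{JLR}, with probability at least
\[
1-e^{-n^2p/3}-4^ne^{-ps^2/8}=1-e^{-\Omega(n\log n)},
\]
$G$ has at most $dn$ edges and any $s$ rows and $s$ columns span at least $ps^2/2$ edges. Lemma \ref{harris} gives $\Pr(G\in\cA)\ge4^{-n}$, so these properties also hold w.h.p.\ under $\Q$. Apply Lemma \ref{many} with $b=\e d/12\le ps/2$. Since $d\to\infty$, we have $b^{\,n-2s}\ge d^{(1-\e)n}$ for large $n$. With Lemma \ref{pm}, this shows that
\begin{equation}\label{rich}
\Q\brac{|G|\le dn\ \text{ and }\ \per G\ge d^{(1-\e)n}}\to e^{-\lambda}.
\end{equation}

\subsection{Phase 3. A Hamilton cycle}
Let $\pi$ be a uniformly random permutation of $[n]$, and put $\pi H=\{(i,\pi(j)):(i,j)\in H\}$. Each perfect matching $\sigma$ of $H$ gives a perfect matching $\pi\sigma$ of $\pi H$, which is an $n$-cycle with probability $1/n$. The correlations between these events are measured by
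\[
R(\rho)=n^2\,\Pr(\pi\text{ and }\pi\rho\text{ are both $n$-cycles}),
\]
for which there is an exact formula. Its short proof is included in Appendix B.

\begin{lemma}[Boccara \cite{Boc}]\label{boccara}
If the permutation $\rho$ has cycle lengths $\ell_1,\ldots,\ell_r$, then
\[
R(\rho)=n\int_0^1\prod_{i=1}^r\brac{(1-t)^{\ell_i}-(-t)^{\ell_i}}dt .
\]
\end{lemma}

A fixed point contributes the factor $1$ to the product. A cycle of length $\ell\ge2$ contributes a factor of absolute value at most $(t^2+(1-t)^2)^{\ell/2}\le e^{-\ell t(1-t)}$. So if $\rho$ moves $w$ points, then
\begin{equation}\label{R}
R(\rho)\le n\int_0^1e^{-wt(1-t)}dt=(2+o(1))\frac nw\qquad\text{as }w\to\infty .
\end{equation}
Moreover $R(\rho)\le n$ always, and $R(\rho)=0$ for odd $\rho$, since all $n$-cycles have the same sign.

\begin{lemma}\label{second}
Fix $0<\e<1/2$ and let $d=d(n)\to\infty$. Uniformly over all $H\subseteq[n]^2$ with $|H|\le dn$ and $\per H\ge d^{(1-\e)n}$,
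\[
\Pr(\pi H\text{ is Hamiltonian})\ge1-2\e-o(1).
\]
\end{lemma}
\begin{proof}
Let $X$ count the perfect matchings $\sigma$ of $H$ for which $\pi\sigma$ is an $n$-cycle. Then $\E X=(\per H)/n$ and
\[
\frac{\E X^2}{(\E X)^2}=\E R(\sigma^{-1}\tau),
\]
where on the right $\sigma$ and $\tau$ are independent uniformly random perfect matchings of $H$. We need two facts about $\sigma^{-1}\tau$.

First, it is even about half of the time. By Hadamard's inequality $(\det H)^2$ is at most the product of the row sums, which is at most $d^n$ by the AM--GM inequality. Therefore
\[
\Pr(\sigma^{-1}\tau\text{ is even})=\frac12+\frac12\brac{\frac{\det H}{\per H}}^2\le\frac12+d^{-(1-2\e)n}=\frac12+o(1).
\]

Second, it nearly always moves more than $w_0=(1-2\e)n$ points. The number of points moved is the number of edges of $\tau$ not in $\sigma$, and given $\sigma$ these edges determine $\tau$. So the number of $\tau$ for which at most $w_0$ points move is at most
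\[
\sum_{j\le w_0}\binom{|H|}j\le d^{w_0}\brac{1+\frac1d}^{|H|}\le d^{w_0}e^n .
\]
These form a proportion at most $(e/d^{\e})^n=o(1/n)$ of all perfect matchings.

Combining the two facts with \eqref{R} and the sentence after it, we obtain
\[
\frac{\E X^2}{(\E X)^2}\le\brac{\frac12+o(1)}\frac{2+o(1)}{1-2\e}+n\cdot o(1/n)=\frac{1+o(1)}{1-2\e}.
\]
The lemma follows from $\Pr(X>0)\ge(\E X)^2/\E X^2$.
\end{proof}

Now draw $G$ from $\Q$, independently of $\pi$. Then $\pi G$ also has law $\Q$, so \eqref{rich} and Lemma \ref{second} give
\[
\Q(G\in\cH)\ge(1-2\e)e^{-\lambda}-o(1).
\]
A Hamilton cycle is a perfect matching, so Lemma \ref{pm} gives $\Q(G\in\cH)\le e^{-\lambda}+o(1)$. As $\e$ is arbitrary, Proposition \ref{bin} follows. Together with Claim \ref{transfer} and Phase 0, this proves Theorem~\ref{th1}.

\section{Conclusion}
Phases 2 and 3 use little about the model: its invariance under column permutations, a bound on the number of edges, and a lower bound on the density between sets of linear size. Given these, and an average degree tending to infinity, a cycle cover w.h.p.\ implies a Hamilton cycle.

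Unlike the method of \cite{CF}, the argument gives no procedure for finding the cycle. It also does not reach the constant average degrees treated in \cite{CF26}, and it would be interesting to know whether a finer count of overlapping matchings could do so.

\section*{Appendix A: Proof of Claim \ref{transfer}}
Let $c_n\to c\in(-\infty,\infty]$, and suppose first that $m\le2n\log n$. Put
\[
N=n(n-1),\qquad p_0=m/N,\qquad\eta=n^{-1/2}(\log n)^{-1/4},\qquad p_\pm=(1\pm\eta)p_0 .
\]
Then $np_\pm=m/n+o(1)$, so $p_+$ and $p_-$ are $c$-admissible. Also $\eta\sqrt n\to0$ and $\eta^2m\to\infty$. Let $D_p$ be $G_p$ with its loops deleted, and let $a=\Pr(G_{p_+}\in\cA)$.

\medskip\noindent{\bf Step 1: $\Pr(D_{p_-}\in\cA)\sim a$.}
In this step $q$, $\hat p$, $\mu$ and $\Q$ refer to $p=p_+$. We can obtain $D_{p_-}$ from $G_{p_+}$ by deleting each edge $f$ independently with probability $x_f$, where $x_f=1$ for a loop and $x_f=1-p_-/p_+\le2\eta$ otherwise. Let $L$ be the set of $n$ pairs at a given node. One of them is a loop, so $\sum_{f\in L}x_f\le3\eta n$. By \eqref{key}, the $\Q$-probability that this node loses all its edges is at most
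\[
\sum_{\emptyset\ne F\subseteq L}\hat p^{|F|}q^{n-|F|}\prod_{f\in F}x_f\le q^n\brac{e^{3\eta n\hat p/q}-1}=O(\eta\mu).
\]
By \eqref{mu}, the sum over the $2n$ nodes is $O(\eta\sqrt n)=o(1)$, which completes the step.

By monotonicity, $\Pr(D_p\in\cA)\sim\Pr(G_p\in\cA)\sim a$ for all $p\in[p_-,p_+]$. Loops do not affect Hamiltonicity, so Proposition \ref{bin} now gives $\Pr(D_{p_\pm}\in\cH)=(e^{-\lambda}+o(1))a$.

\medskip\noindent{\bf Step 2: fixing the number of edges.}
Let $\cP$ be $\cA$ or $\cH$. We show that
\begin{equation}\label{sandwich}
\Pr(D_{p_-}\in\cP)-o(a)\le\Pr(D_{n,m}\in\cP)\le(1+o(1))\Pr(D_{p_+}\in\cP).
\end{equation}
Given that it has $j$ edges, $D_p$ is distributed as $D_{n,j}$, and $\Pr(D_{n,j}\in\cP)$ is nondecreasing in $j$. Chebyshev's inequality gives $\Pr(|D_{p_+}|\ge m)\to1$, and the upper bound follows.

For the lower bound we need $\Pr(D_{p_-}\in\cA,\ |D_{p_-}|>m)=o(a)$. Any loopless $H$ with $j>m$ edges satisfies
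\[
\frac{\Pr(D_{p_-}=H)}{\Pr(D_{p_0}=H)}=(1-\eta)^j\brac{1+\frac{\eta m}{N-m}}^{N-j}\le\brac{(1-\eta)e^{\eta}}^m\le e^{-\eta^2m/2}.
\]
So the probability in question is at most $e^{-\eta^2m/2}\,\Pr(D_{p_0}\in\cA)=o(a)$, and \eqref{sandwich} is proved.

Step 1 and \eqref{sandwich} give $\Pr(D_{n,m}\in\cA)\sim a$ and $\Pr(D_{n,m}\in\cH)=(e^{-\lambda}+o(1))a$. The ratio is $\Pr(\Dc\in\cH)$, which therefore tends to $e^{-\lambda}$.

Finally, suppose that $m>m_0=\lfloor2n\log n\rfloor$. We have $\Pr(D_{n,m_0}\notin\cA)\le2n(1-1/n)^{m_0}\to0$, so the case just proved shows that $D_{n,m_0}$ is Hamiltonian w.h.p. Hence
\[
\Pr(\Dc\in\cH)\ge\Pr(D_{n,m}\in\cH)\ge\Pr(D_{n,m_0}\in\cH)\to1 .
\]
A general sequence $m(n)$ splits into subsequences of these two kinds.\qed

\section*{Appendix B: Proof of Lemma \ref{boccara}}
Let $S_n$ act on $V=\{x\in\mathbb C^n:\sum_ix_i=0\}$ by permuting coordinates. For $0\le k\le n-1$, let $\chi_k$ be the character of the exterior power $\Lambda^kV$, which has dimension $\binom{n-1}k$. Then
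\[
\det\nolimits_V(xI+y\rho)=\sum_kx^{n-1-k}y^k\chi_k(\rho).
\]
The $\chi_k$ are real, irreducible and distinct, being the hook characters \cite[Proposition 3.12 and Exercise 4.6]{FH}. By Schur orthogonality, $\E[\chi_j(\pi)\chi_k(\pi\rho)]$ equals $\chi_k(\rho)/\binom{n-1}k$ if $j=k$, and $0$ otherwise.

A permutation $\sigma$ with two or more cycles fixes a nonzero vector of $V$. The eigenvalues of an $n$-cycle on $V$ are the $n$th roots of unity other than $1$. Hence $\sum_k(-1)^k\chi_k(\sigma)=\det_V(I-\sigma)$ equals $n$ if $\sigma$ is an $n$-cycle, and $0$ otherwise. Applying this to $\pi$ and $\pi\rho$, and then using the beta integral, we get
\[
R(\rho)=\sum_k\frac{\chi_k(\rho)}{\binom{n-1}k}=n\int_0^1\sum_k(1-t)^{n-1-k}t^k\chi_k(\rho)\,dt=n\int_0^1\det\nolimits_V\big((1-t)I+t\rho\big)\,dt .
\]
The map $(1-t)I+t\rho$ fixes the all-ones vector, so its determinant on $V$ equals its determinant on $\mathbb C^n$. There each cycle of length $\ell$ contributes the factor $(1-t)^\ell-(-t)^\ell$.\qed

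\end{document}
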